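\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lat}{\mathrm{lat}}
\newcommand{\sq}{\mathrm{seq}}
\newcommand{\pr}{\mathrm{prod}}
\newcommand{\LOCC}{\mathrm{LOCC}}
\newcommand{\SEP}{\mathrm{SEP}}

\begin{document}

\title{Regularity and positivity on noncommutative $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$. An operator between classical $L^p$-spaces is a linear combination of positive operators as soon as it extends boundedly to $L^p(\ell^1)$. We construct a map $T\colon S^p\to S^p$ on the Schatten class which extends contractively to $S^p(E)$ for every space $E$ built from $\C$ by $\ell^1$-sums and $\ell^\infty$-sums, and which is not a linear combination of positive maps. We characterize both classes of maps by formulas of Riesz--Kantorovich type. The construction also gives two separable quantum states which a separable measurement distinguishes almost perfectly, and which are almost indistinguishable by local operations and classical communication, whatever the number of rounds. Finally we answer a question of Le Merdy and Zadeh: a positive contraction need not be $\ell^1$-contractive, and the best bound for its $\ell^1$-bounded norm is $2^{1-1/p}$.
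\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ and $\N$ be semifinite von Neumann algebras, let $1<p<\infty$ and let $T\colon L^p(\M)\to L^p(\N)$ be a bounded operator. If $\M$ and $\N$ are commutative, a classical theorem going back to Riesz and Kantorovich says that $T$ is a linear combination of positive operators if and only if $T\otimes I$ is bounded on $L^p(\ell^1)$. In that case $T\otimes I$ is bounded on $L^p(X)$ for every Banach space $X$, and $T$ is called regular (see \cite[Chapter 1]{P4}). Pisier \cite{P2} found the completely positive form of this theorem. On hyperfinite algebras, $T$ is a linear combination of completely positive maps if and only if $T\otimes I$ is bounded on $L^p(\M)[E]$ for all operator spaces $E$.

Complete regularity leaves out transposition, and with it many isometries and positive maps. Le Merdy and Zadeh \cite{LMZ} therefore proposed another noncommutative notion of regularity, called $\ell^1$-boundedness, which only requires boundedness on Junge's space $L^p(\M;\ell^1)$. They proved that separating contractions and $2$-positive contractions are $\ell^1$-contractive and that $\|T\|_{\ell^1}\le 4\|T\|$ for any positive $T$ (see also \cite[Section 7.1]{HJX}). They left open whether all positive contractions are $\ell^1$-contractive.

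This paper studies how much of the classical link between positivity and regularity survives. There are two directions to consider. Do positive maps satisfy the vector-valued estimates with constant one? Do these estimates force a map to decompose into positive ones?

We settle the first question in Theorem \ref{sharp}. For every $1<p<\infty$ the answer is negative, and the best constant in the inequality $\|T\|_{\ell^1}\le C\|T\|$ for positive maps is $C=2^{1-1/p}$.

The second question lies deeper. Boundedness on $L^p(\ell^1)$ alone does not suffice, for the simple reason that it does not imply boundedness on $L^p(\ell^\infty)$ (Example \ref{oneway}). Positive maps, however, are uniformly bounded on all the iterated spaces $L^p(\ell^1(\ell^\infty(\ell^1(\cdots))))$. We call a map with this property lattice regular. Our main result (Theorem \ref{main} below) is that there is a lattice regular map $S^p\to S^p$ which is not a linear combination of positive maps. Thus even the whole family of these estimates does not detect positivity.

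The proof rests on a description of the two classes (Theorems \ref{seq} and \ref{prod}). Given positive elements $A\in L^p(\M)$ and $B\in L^{p'}(\N)$, consider the sums
\begin{equation}\label{RK}
\sum_i\bigl|\tau\bigl(T(A_i)B_i\bigr)\bigr|,\qquad\text{where}\quad \sum_i A_i\otimes B_i=A\otimes B,\quad A_i,B_i\ge0 .
\end{equation}
On Schatten classes, the linear combinations of positive maps are the maps for which all these sums are $O(\|A\|_p\|B\|_{p'})$. Lattice regularity is the same condition, restricted to the decompositions obtained by splitting one factor at a time.

These two kinds of decompositions are familiar in quantum information theory. They are the separable measurements (SEP) and the measurements made by local operations and classical communication (LOCC). Bennett et al.\ \cite{Ben} discovered that the former are strictly more powerful, and quantitative versions were given in \cite{CLMO}. The associated norms on differences of states were introduced in \cite{MWW}. Aubrun and Lancien \cite{AL} found unbounded gaps between several norms of this family, and showed that the LOCC and SEP norms have the same order for generic pairs of states. We are not aware of any earlier unbounded gap between these last two norms. The usual upper bounds for LOCC cannot give one, because they also hold for separable measurements. Theorem \ref{locc} shows that the gap is as large as it can be: for any $\varepsilon>0$ there are two separable states at SEP distance at least $2-\varepsilon$ and at LOCC distance at most $\varepsilon$.

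Several ideas below come from elsewhere. Bounding a process which moves one variable at a time by a separately concave function is the method of Burkholder \cite{Bu} and of Aumann and Hart \cite{AH}; it was used for interactive communication in \cite{MI}. Stopping a local protocol when it crosses a threshold goes back to \cite{Ben}. Our vectors are restrictions of the mutually unbiased bases of \cite{WF}, and our use of random unitaries is a form of information locking \cite{HLSW}. The new ingredient is the combination of Lemma \ref{frame} and Proposition \ref{barrier}.

\section{Lattice regularity and background}

In this section we define the vector-valued spaces that we need and the corresponding class of maps. Throughout, $1<p<\infty$ and $p'$ is the conjugate exponent. All traces are denoted by $\tau$, except the usual trace $\Tr$ and the normalized trace $\tau_n$ on $M_n$. We write $S^p=L^p(B(\ell^2))$ and $S^p_n=L^p(M_n,\Tr)$. A map $T$ is Hermitian if $T(x^*)=T(x)^*$ for all $x$. Recall that a positive map between $L^p$-spaces is automatically bounded. Its norm can be computed on the positive cone, by \cite[Section 2]{CLR}.

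Let $\LL$ be the smallest class of finite dimensional coordinate spaces which contains $\C$ and is stable under finite $\ell^1$-sums and finite $\ell^\infty$-sums. Each $E\in\LL$ is regarded together with the way it is built. An element of $L^p(\M)\otimes E$ is a family $x=(x_\omega)$ in $L^p(\M)$, indexed by the coordinates of $E$. If $E$ is a sum of spaces $E_i$, we let $x^i\in L^p(\M)\otimes E_i$ be the components of $x$.

\begin{definition}\label{defnorm}
For $x\in L^p(\M)\otimes E$ and $h,k\in L^p(\M)^+$, the relation $x\prec_E(h,k)$ is defined by induction.
\begin{itemize}
\item[(i)] If $E=\C$, it means that $\left(\begin{smallmatrix}h&x\\x^*&k\end{smallmatrix}\right)\ge0$. Equivalently, $x=h^{1/2}yk^{1/2}$ for a contraction $y\in\M$.
\item[(ii)] If $E$ is the $\ell^\infty$-sum of the $E_i$, it means that $x^i\prec_{E_i}(h,k)$ for all $i$.
\item[(iii)] If $E$ is the $\ell^1$-sum of the $E_i$, it means that $x^i\prec_{E_i}(h_i,k_i)$ for some positive $h_i,k_i$ with $\sum_ih_i\le h$ and $\sum_ik_i\le k$.
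\end{itemize}
We let $L^p(\M;E)$ be $L^p(\M)\otimes E$ with the norm
$$
\|x\|_{L^p(\M;E)}=\inf\bigl\{\|h\|_p^{1/2}\|k\|_p^{1/2}\,:\,x\prec_E(h,k)\bigr\}.
$$
\end{definition}

The relation $\prec_E$ is additive in $(x,h,k)$ and is preserved when $(h,k)$ is replaced by $(th,t^{-1}k)$, $t>0$. So this is indeed a norm, and one may always arrange that $\|h\|_p=\|k\|_p$. For $E=\ell^\infty_n$ and $E=\ell^1_n$ we recover Junge's norms \cite{J}; see \cite[Lemma 2.3]{LMZ} for the second case. For commutative $\M$ we recover the Bochner norm.

When all the $x_\omega$ are self-adjoint, one weight is enough. We then define $x\lhd_Eh$ by the same induction. It means that $-h\le x\le h$ in case (i), that $x^i\lhd_{E_i}h$ for all $i$ in case (ii), and that $x^i\lhd_{E_i}h_i$ with $\sum_ih_i\le h$ in case (iii).

\begin{lemma}\label{sa}
If $x$ is self-adjoint, then $\|x\|_{L^p(\M;E)}=\inf\{\|h\|_p: x\lhd_Eh\}$. For any $x$, the norms of $\operatorname{Re}x$ and $\operatorname{Im}x$ are at most that of $x$.
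\end{lemma}

\begin{proof}
It suffices to check two implications: $x\lhd_Eh$ implies $x\prec_E(h,h)$, and $x\prec_E(h,k)$ implies $\operatorname{Re}x\lhd_E\frac{h+k}2$ and $\operatorname{Im}x\lhd_E\frac{h+k}2$. By induction we may assume that $E=\C$. The first one holds because $\left(\begin{smallmatrix}h&x\\x&h\end{smallmatrix}\right)$ is unitarily equivalent to $(h+x)\oplus(h-x)$. For the second one, note that $h+k+\zeta x+\bar\zeta x^*\ge0$ whenever $|\zeta|=1$.
\end{proof}

\begin{definition}
A bounded operator $T\colon L^p(\M)\to L^p(\N)$ is \textbf{lattice regular} if
$$
\sup_{E\in\LL}\bigl\|T\otimes I_E\colon L^p(\M;E)\to L^p(\N;E)\bigr\|<\infty .
$$
If $T$ is Hermitian, $\|T\|_{\lat}$ denotes the same supremum computed on self-adjoint elements only.
\end{definition}

By Lemma \ref{sa}, a Hermitian $T$ satisfies
\begin{equation}\label{two}
\|T\|_{\lat}\le\sup_{E\in\LL}\|T\otimes I_E\|\le2\|T\|_{\lat}.
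\end{equation}
If $T$ is positive, then $x\lhd_Eh$ implies $(T\otimes I_E)x\lhd_ET(h)$, so $\|T\|_{\lat}\le\|T\|$. Hence linear combinations of positive maps are lattice regular. A lattice regular map is $\ell^1$-bounded in the sense of \cite{LMZ}, since $\|T\|_{\ell^1}=\sup_n\|T\otimes I_{\ell^1_n}\|$.

The following example explains why a single space $E$ is not enough.

\begin{example}\label{oneway}
Let $s_1,\dots,s_m$ be anticommuting self-adjoint unitaries in $M_n$, $n=2^m$. Then $\tau_n(s_js_k)=\delta_{jk}$ and
\begin{equation}\label{cliff}
\Bigl\|\sum_k\beta_ks_k\Bigr\|=\|\beta\|_2,\qquad\beta\in\mathbb R^m .
\end{equation}
Define $T\colon L^p(M_n,\tau_n)\to\ell^p_m$ by $T(x)=(\tau_n(s_kx))_k$. The sequence $(s_j)_j$ has norm one in $L^p(\ell^\infty_m)$, and its image has norm $m^{1/p}$. On the other hand, \eqref{cliff} gives $\|T(x)\|_p\le\sqrt2\,m^{(1/p-1/2)_+}\|x\|_1$. Since $\sum_j\|x_j\|_1\le\|(x_j)\|_{L^p(\ell^1)}$, we get $\|T\|_{\ell^1}\le\sqrt2\,m^{(1/p-1/2)_+}$, which is $o(m^{1/p})$.
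\end{example}

\begin{remark}\label{pisier}
Give $E\in\LL$ the operator space structure coming from its successive sums. By Wittstock's factorization theorem and induction, $x\prec_E(h,k)$ in $M_n\otimes E$ if and only if $x=h^{1/2}yk^{1/2}$ with $y$ in the unit ball of $M_n(E)$. Hence $L^p(M_n;E)$ is Pisier's space $S^p_n[E]$ \cite[Chapter 1]{P5}. These spaces commute with complex interpolation. A lattice regular map on $S^p$ is therefore uniformly bounded on all the spaces $S^p[\ell^{r_1}(\ell^{r_2}(\cdots\ell^{r_j}))]$, $1\le r_i\le\infty$. This remark is not used in the proofs.
\end{remark}

\section{Two formulas of Riesz--Kantorovich type}

We now characterize lattice regular maps and linear combinations of positive maps in terms of the sums \eqref{RK}. Both properties pass to the Hermitian parts of a map, so in this section $T\colon L^p(\M)\to L^p(\N)$ is bounded and Hermitian.

\begin{definition}
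Let $A\in L^p(\M)^+$ and $B\in L^{p'}(\N)^+$. A \textbf{product decomposition} of $(A,B)$ is a finite family of pairs $(A_i,B_i)$ of positive elements such that $\sum_iA_i\otimes B_i=A\otimes B$. It is \textbf{sequential} if it is obtained from the single pair $(A,B)$ by finitely many steps of the following two types:
\begin{itemize}
\item[(1)] replace a pair $(A'+A'',B')$ by the two pairs $(A',B')$ and $(A'',B')$;
\item[($\infty$)] replace a pair $(A',B'+B'')$ by the two pairs $(A',B')$ and $(A',B'')$.
\end{itemize}
Here all elements are positive. We let $|T|_{\pr}(A,B)$ and $|T|_{\sq}(A,B)$ be the suprema of $\sum_i|\tau(T(A_i)B_i)|$ over all product decompositions and over all sequential ones, respectively.
\end{definition}

A \textbf{biconcave majorant} of $T$ is a function $F\colon L^p(\M)^+\times L^{p'}(\N)^+\to[0,\infty)$ which is positively homogeneous and superadditive in each variable separately, and satisfies $|\tau(T(A)B)|\le F(A,B)$. Such a function is increasing in each variable. A step of type (1) or ($\infty$) cannot increase $\sum_iF(A_i,B_i)$, so
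\begin{equation}\label{least}
|T|_{\sq}\le F .
\end{equation}

We will use the following standard form of the Hahn--Banach theorem, referred to as the sandwich theorem. Let $\nu$ be a sublinear functional on a real vector space. Let $G$ be a positively homogeneous superadditive function on a convex cone $K$, with $G\le\nu$ on $K$. Then there is a linear functional $\Lambda\le\nu$ such that $\Lambda\ge G$ on $K$.

\begin{theorem}\label{seq}
For any $C\ge0$, the following are equivalent.
\begin{itemize}
\item[(i)] $\|T\|_{\lat}\le C$.
\item[(ii)] $|T|_{\sq}(A,B)\le C\|A\|_p\|B\|_{p'}$ for all positive $A,B$.
\item[(iii)] $T$ has a biconcave majorant $F$ with $F(A,B)\le C\|A\|_p\|B\|_{p'}$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i). A sequential decomposition $(A_\omega,B_\omega)_\omega$ of $(A,B)$ is described by a binary tree with leaves $\omega$. Build $E\in\LL$ along this tree, with an $\ell^1$-sum at each step of type (1) and an $\ell^\infty$-sum at each step of type ($\infty$). Induction on the tree gives two facts. First, $(\varepsilon_\omega A_\omega)_\omega\lhd_EA$ for any signs $\varepsilon_\omega$. Second, $z\lhd_Eh$ implies $\sum_\omega\tau(z_\omega B_\omega)\le\tau(hB)$. Apply the second fact to $z_\omega=\varepsilon_\omega T(A_\omega)$, with $\varepsilon_\omega$ the sign of $\tau(T(A_\omega)B_\omega)$. By Lemma \ref{sa} this gives (ii).

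If (ii) holds, then $F=|T|_{\sq}$ satisfies (iii).

Assume (iii). Say that a self-adjoint $h\in L^p(\N)$ \emph{covers} $A\in L^p(\M)^+$ if $\tau(hB)\ge F(A,B)$ for all $B\ge0$. This forces $h\ge0$. By the sandwich theorem applied to $F(A,\cdot)$ and $C\|A\|_p\|\cdot\|_{p'}$, every $A$ is covered by some $h$ with $\|h\|_p\le C\|A\|_p$. So it suffices to prove that
$$
x\lhd_EA\ \text{ and }\ h\text{ covers }A\quad\Longrightarrow\quad(T\otimes I_E)x\lhd_Eh .
$$
We argue by induction on $E$. If $E=\C$, write $x=A_+-A_-$ with $A_\pm=(A\pm x)/2\ge0$. For any $B\geq 0$,
$$
|\tau(T(x)B)|\le F(A_+,B)+F(A_-,B)\le F(A,B)\le\tau(hB),
$$
so $-h\le T(x)\le h$. The case of an $\ell^\infty$-sum is immediate.

Let $E$ be the $\ell^1$-sum of $E_1,\dots,E_n$, and let $x^i\lhd_{E_i}A_i$ with $\sum_iA_i\le A$. For self-adjoint $y_1,\dots,y_n\in L^{p'}(\N)$, set
$$
\nu(y_1,\dots,y_n)=\inf\{\tau(hB)\,:\,B\ge0,\ B\ge y_i\text{ for all }i\}.
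$$
This functional is sublinear, and it is at most $\|h\|_p\sum_i\|y_i\|_{p'}$. If $0\le y_i\le B$ for all $i$, then
$$
\sum_iF(A_i,y_i)\le\sum_iF(A_i,B)\le F(A,B)\le\tau(hB).
$$
Hence $\sum_iF(A_i,y_i)\le\nu(y_1,\dots,y_n)$ on positive $n$-tuples. The sandwich theorem gives self-adjoint $h_i\in L^p(\N)$ such that $h_i$ covers $A_i$ and $\sum_i\tau(h_iy_i)\le\nu(y_1,\dots,y_n)$ for all $y_i$. Taking all the $y_i$ equal to the same $B\ge0$, we get $\sum_ih_i\le h$. The induction hypothesis completes the proof.
\end{proof}

Condition (ii) is symmetric in the two variables. So the adjoint of a lattice regular map is lattice regular.

The next proof uses Hiai's extension of Lieb's concavity theorem to positive maps \cite[Theorem 1.1]{Hi}. In the case that we need, it says that for any positive linear map $R\colon M_n\to M_n$, the function
\begin{equation}\label{hiai}
(X,Y)\longmapsto\Tr\bigl(R(X^{1/p})\,Y^{1/p'}\bigr)
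\end{equation}
is jointly concave on pairs of positive matrices. (It is stated there for strictly positive $R$ and invertible $X,Y$, and extends by continuity.)

\begin{theorem}\label{prod}
Let $T\colon S^p\to S^p$ be bounded and Hermitian, and let $C\ge0$. The following are equivalent.
\begin{itemize}
\item[(i)] There is a map $R$ with $\|R\|\le C$ such that $R+T$ and $R-T$ are positive.
\item[(ii)] $|T|_{\pr}(A,B)\le C\|A\|_p\|B\|_{p'}$ for all positive $A,B$.
\end{itemize}
In particular, $T$ is a linear combination of positive maps if and only if (ii) holds for some $C$.
\end{theorem}

\begin{proof}
If (i) holds, any product decomposition of $(A,B)$ satisfies
$$
\sum_i|\Tr(T(A_i)B_i)|\le\sum_i\Tr(R(A_i)B_i)=\Tr(R(A)B).
$$
This gives (ii).

For the converse, we first take $T\colon S^p_n\to S^p_n$. Let $K$ be the convex cone generated by the tensors $A\otimes B$ with $A,B\ge0$. It is closed, it contains $1\otimes1$ in its interior, and its dual cone is the set of positive maps. For a self-adjoint $w\in M_n\otimes M_n$, set
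$$
\nu(w)=\inf\{\|A\|_p\|B\|_{p'}\,:\,A,B\ge0,\ A\otimes B-w\in K\}.
$$
We claim that $\nu$ is sublinear. Take positive pairs $(A_1,B_1)$ and $(A_2,B_2)$. Rescale them, without changing $A_j\otimes B_j$, so that $\|A_j\|_p^p=\|B_j\|_{p'}^{p'}=\|A_j\|_p\|B_j\|_{p'}$. Put
$$
A=(A_1^p+A_2^p)^{1/p}\qquad\text{and}\qquad B=(B_1^{p'}+B_2^{p'})^{1/p'}.
$$
Then $\|A\|_p\|B\|_{p'}=\sum_j\|A_j\|_p\|B_j\|_{p'}$. The function \eqref{hiai} is concave and homogeneous of degree one, hence superadditive. As this holds for every positive $R$, we have $A\otimes B-\sum_jA_j\otimes B_j\in K$. The claim follows.

For $w\in K$, let $G(w)$ be the supremum of $\sum_i|\Tr(T(A_i)B_i)|$ over all representations $w=\sum_iA_i\otimes B_i$ with positive factors. If $A\otimes B-w\in K$, any such representation can be completed to a product decomposition of $(A,B)$. So (ii) gives $G\le C\nu$ on $K$. The sandwich theorem provides a Hermitian map $R$ such that
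$$
|\Tr(T(A)B)|\le\Tr(R(A)B)\le C\|A\|_p\|B\|_{p'},\qquad A,B\ge0 .
$$
Thus $R\pm T$ are positive and $\|R\|\le C$.

In general, apply this to the compressions of $T$ to the corners $S^p_n$, and take a cluster point of the resulting maps in the weak operator topology.

Finally, if a Hermitian $T$ is a linear combination of positive maps, then taking Hermitian parts gives $T=R_1-R_2$ with $R_1,R_2$ positive. Then (i) holds with $R=R_1+R_2$. Conversely, (i) gives $2T=(R+T)-(R-T)$.
\end{proof}

\begin{remark}
In the commutative case, the Riesz decomposition property shows that $|T|_{\sq}$ is additive in each variable. It is then the bilinear form of the modulus of $T$, and $|T|_{\sq}=|T|_{\pr}$. In general $|T|_{\sq}$ is only biconcave. The next section shows that it may lie below no bounded bilinear form.
\end{remark}

\section{A lattice regular map outside the span of positive maps}\label{constr}

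Our plan is as follows. We first exhibit a product decomposition of the identity in which the first factors are almost orthogonal to each other, up to a bounded multiplicity, and so are the second factors. We then show, by means of an explicit biconcave function, that sequential decompositions almost never get close to one of its terms. Random unitaries turn this fact into an estimate for a linear map.

Let $d$ be a power of $3$, let $\F$ be the field with $3d$ elements and let $\chi$ be a nontrivial additive character of $\F$. Let $S_0$ be an additive subgroup of index $3$ and let $S_1\ne S_0$ be a coset of $S_0$. Put $I=\F^2$, so that $|I|=9d^2$. For $i=(\lambda,\mu)\in I$, define unit vectors of $\C^d$ by
$$
a_i=d^{-1/2}\bigl(\chi(\lambda t+\mu t^2)\bigr)_{t\in S_0}\qquad\text{and}\qquad b_i=d^{-1/2}\bigl(\chi(\lambda s+\mu s^2)\bigr)_{s\in S_1}.
$$
Let $P_i=a_ia_i^*$ and $Q_i=b_ib_i^*$ be the corresponding rank one projections, and set
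$$
\theta=(3/d)^{1/2}.
$$

\begin{lemma}\label{frame}
\
\begin{itemize}
\item[(a)] We have $\sum_{i\in I}P_i\otimes Q_i=9\cdot1\otimes1$.
\item[(b)] For any density matrix $\rho\in M_d$, we have $\sum_{i\in I}\bigl(\Tr(\rho P_i)-\theta\bigr)_+\le3$. The same holds with $Q_i$ in place of $P_i$.
\end{itemize}
\end{lemma}

\begin{proof}
By orthogonality of characters, the entry of $\sum_iP_i\otimes Q_i$ in position $((t,s),(t',s'))$ equals $9$ if
$$
t+s=t'+s'\qquad\text{and}\qquad t^2+s^2=t'^2+s'^2,
$$
and equals $0$ otherwise. The characteristic is odd, so these equations imply $\{t,s\}=\{t',s'\}$. Since $S_0\cap S_1=\emptyset$, they imply $t=t'$ and $s=s'$. This proves (a).

Let $i=(\lambda,\mu)$ and $j=(\lambda',\mu')$. The indicator function of $S_0$ is the average of the three characters of $\F$ which are trivial on $S_0$. If $\mu\ne\mu'$, it follows that $d\langle a_i,a_j\rangle$ is an average of three quadratic Gauss sums, each of modulus $\sqrt{3d}$. Hence $|\langle a_i,a_j\rangle|\le\theta$. If $\mu=\mu'$, then $\langle a_i,a_j\rangle=0$ except for three values of $\lambda-\lambda'$.

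For any $J\subset I$, the Gram matrix of $(a_i)_{i\in J}$ thus has absolute row sums at most $3+\theta|J|$. Therefore $\|\sum_{i\in J}P_i\|\le3+\theta|J|$. Taking $J=\{i:\Tr(\rho P_i)>\theta\}$ gives (b). The vectors $b_i$ are treated in the same way, the indicator of $S_1$ being an average of unimodular multiples of the same three characters.
\end{proof}

The next result is the key estimate. For density matrices $\rho,\sigma\in M_d$, we write
$$
u_i=\Tr(\rho P_i)\qquad\text{and}\qquad v_i=\Tr(\sigma Q_i).
$$

\begin{proposition}\label{barrier}
There is a function $\Phi$ on pairs of density matrices, concave in each variable separately, such that
$$
\sum_{i\in I}u_iv_i^2\ \le\ \Phi(\rho,\sigma)\ \le\ 42\,\theta+6\min\{\|\rho\|_\infty,\|\sigma\|_\infty\}.
$$
\end{proposition}

\begin{proof}
For $u,v\ge0$, let
$$
g(u,v)=uv-4\theta(u-\theta)_+-4\theta(v-\theta)_+ .
$$
This function is separately concave. If $v\le2\theta\le u$, then
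$$
g(u,v)\le2\theta u-4\theta(u-\theta)=2\theta(2\theta-u)\le0,
$$
and likewise $g(u,v)\le0$ if $u\le2\theta\le v$. Define
$$
f(u,v)=\begin{cases}\min\{g(u,v),0\}&\text{if }\min\{u,v\}\le2\theta,\\ g(u,v)&\text{otherwise}.\end{cases}
$$
By the preceding observation, $f=g$ whenever $\max\{u,v\}>2\theta$. Thus $f(\cdot,v)=\min\{g(\cdot,v),0\}$ if $v\le2\theta$, and $f(\cdot,v)=g(\cdot,v)$ if $v>2\theta$. In both cases $f(\cdot,v)$ is concave. By symmetry $f$ is separately concave, and so is
$$
\Phi(\rho,\sigma)=42\,\theta+\sum_{i\in I}f(u_i,v_i).
$$

Let $J=\{i:\max\{u_i,v_i\}>2\theta\}$. We have $f(u_i,v_i)=g(u_i,v_i)$ for $i\in J$, and $f(u_i,v_i)\ge g(u_i,v_i)-u_iv_i$ for all $i$. Lemma \ref{frame} (b) therefore gives
$$
\sum_{i\in I}f(u_i,v_i)\ge\sum_{i\in J}u_iv_i-24\,\theta .
$$
By Lemma \ref{frame} (a), $\sum_iu_iv_i=9$. Since $v_i\le1$ for all $i$ and $v_i\le2\theta$ for $i\notin J$, we have
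$$
\sum_{i\in I}u_iv_i^2\le\sum_{i\in J}u_iv_i+18\,\theta .
$$
These two inequalities give the lower bound.

For the upper bound, note that $f(u_i,v_i)\le0$ unless both $u_i$ and $v_i$ exceed $2\theta$, and that $f(u_i,v_i)\le u_iv_i$ in any case. Using Lemma \ref{frame} (b) again,
$$
\sum_{i\in I}f(u_i,v_i)\le\|\sigma\|_\infty\sum_{u_i>2\theta}u_i\le2\|\sigma\|_\infty\sum_{i\in I}(u_i-\theta)_+\le6\|\sigma\|_\infty .
$$
The same estimate holds with $\|\rho\|_\infty$.
\end{proof}

We now choose the unitaries. Set $k=2d^6$.

\begin{lemma}\label{locks}
There is an absolute constant $C_0$ with the following property. For all large $d$, there exist self-adjoint unitaries $w_i\in M_k$, $i\in I$, of trace zero, such that $|\tau_k(w_iw_j)|\le\frac1{2|I|}$ for $i\ne j$ and
\begin{equation}\label{khin}
\Bigl\|\sum_{i\in I}M_i\otimes w_i\Bigr\|\le L\,\Bigl\|\sum_{i\in I}M_i^2\Bigr\|^{1/2},\qquad L=C_0\sqrt{\log d},
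\end{equation}
for all self-adjoint $M_i\in M_d$.
\end{lemma}

\begin{proof}
Let $w\in M_k$ be a self-adjoint unitary of trace zero. Put $w_i=U_iwU_i^*$, where the $U_i$ are independent Haar unitaries. Each $w_i$ has the same law as $-w_i$.

Fix $(M_i)$ with $\|\sum_iM_i^2\|\le1$ and let $Z=\|\sum_iM_i\otimes w_i\|$. We insert independent signs and apply the matrix Khintchine inequality \cite[Chapter 4]{Tr}. Since $\sum_i(M_i\otimes w_i)^2\le1$, this gives $\mathbb EZ\le\sqrt{2\log(2dk)}$.

Equip $U(k)^I$ with the $\ell^2$-sum of the Hilbert--Schmidt metrics. Then $Z$ is Lipschitz with constant at most
$$
2\Bigl(\sum_i\|M_i\|^2\Bigr)^{1/2}\le2\Bigl(\Tr\sum_iM_i^2\Bigr)^{1/2}\le2\sqrt d .
$$
By concentration of measure on $U(k)^I$ \cite[Corollary 17]{MM}, we have $\mathbb P(Z>\mathbb EZ+1)\le e^{-ck/d}=e^{-2cd^5}$ for an absolute constant $c>0$.

The expression $\|\sum_iM_i^2\|^{1/2}$ is a norm on a real vector space of dimension $9d^4$. Its unit ball has a $\frac12$-net of cardinality at most $5^{9d^4}$. So with probability tending to one, \eqref{khin} holds with the constant $2(\sqrt{2\log(2dk)}+1)$.

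Finally, conjugation by $U(k)$ is irreducible on self-adjoint matrices of trace zero. Hence $\mathbb E\,\tau_k(w_iw_j)^2=(k^2-1)^{-1}$ for $i\ne j$. By Chebyshev's inequality, the bounds on the $\tau_k(w_iw_j)$ fail with probability at most $4|I|^4/(k^2-1)$, which tends to $0$.
\end{proof}

Equip $\M_d=M_d\otimes M_k$ with the trace $\tau=\Tr\otimes\tau_k$. We define a Hermitian map
$$
T_d\colon L^p(\M_d)\longrightarrow S^p_d,\qquad T_d(A)=\sum_{i\in I}\tau\bigl(A(P_i\otimes w_i)\bigr)\,Q_i .
$$
Note that $\|1\|_{L^p(\M_d)}\|1\|_{S^{p'}_d}=d$.

\begin{proposition}\label{gap}
Let $d$ be large.
\begin{itemize}
\item[(a)] $T_d$ has a biconcave majorant $F_d$ with $F_d(A,B)\le18Ld^{3/4}\|A\|_p\|B\|_{p'}$.
\item[(b)] $|T_d|_{\pr}(1,1)\ge d^2/2$.
\end{itemize}
\end{proposition}

\begin{proof}
For nonzero positive $A\in\M_d$ and $B\in M_d$, consider the density matrices
$$
\rho=\frac{(\mathrm{id}\otimes\tau_k)(A)}{\tau(A)}\qquad\text{and}\qquad\sigma=\frac B{\Tr B},
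$$
and set
$$
F_d(A,B)=2L\,\tau(A)\Tr(B)\,\Phi(\rho,\sigma)^{1/2}.
$$
We set $F_d(A,B)=0$ if $A=0$ or $B=0$. Since $\Phi^{1/2}$ is separately concave, $F_d$ is positively homogeneous and superadditive in each variable.

Let us check that $F_d$ is a majorant. We may assume that $\tau(A)=\Tr B=1$. With $M_i=v_iP_i$, we have
$$
\Tr(T_d(A)B)=\tau\Bigl(A\sum_iM_i\otimes w_i\Bigr).
$$
Let $\eta>0$ and $h=\eta+\eta^{-1}\sum_iM_i^2$. Since $h^{-1}\le\eta^{-1}$,
$$
\sum_i\bigl(h^{-1/2}M_ih^{-1/2}\bigr)^2\le h^{-1/2}\Bigl(\eta^{-1}\sum_iM_i^2\Bigr)h^{-1/2}\le1 .
$$
Applying \eqref{khin} to the matrices $h^{-1/2}M_ih^{-1/2}$, we obtain $\pm\sum_iM_i\otimes w_i\le L\,h\otimes1$. Hence
$$
|\Tr(T_d(A)B)|\le L\Tr(\rho h)=L\Bigl(\eta+\eta^{-1}\sum_iu_iv_i^2\Bigr).
$$
Optimizing in $\eta$ and using Proposition \ref{barrier}, we get $|\Tr(T_d(A)B)|\le F_d(A,B)$.

Now assume that $\|A\|_p=\|B\|_{p'}=1$. Then
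$$
\tau(A)\le d^{1/p'},\qquad\Tr B\le d^{1/p},\qquad\tau(A)\|\rho\|_\infty\le1,\qquad\Tr(B)\|\sigma\|_\infty\le1 .
$$
The third inequality holds because $\mathrm{id}\otimes\tau_k$ is a contraction from $L^p(\M_d)$ into $S^p_d$. It follows that
$$
\tau(A)^2\Tr(B)^2\min\{\|\rho\|_\infty,\|\sigma\|_\infty\}\le\min\{d^{2-1/p'},d^{2-1/p}\}\le d^{3/2}.
$$
The upper bound in Proposition \ref{barrier} now gives
$$
F_d(A,B)^2\le4L^2\bigl(42\,\theta d^2+6d^{3/2}\bigr)\le4\cdot79\,L^2d^{3/2}.
$$
This proves (a).

By Lemma \ref{frame} (a), the pairs
\begin{equation}\label{povm}
\Bigl(\frac19\,P_i\otimes\frac{1\pm w_i}2\,,\ Q_i\Bigr),\qquad i\in I,
\end{equation}
form a product decomposition of $(1,1)$. The corresponding sum \eqref{RK} is at least
\begin{align*}
\frac19\sum_i\Tr\bigl(T_d(P_i\otimes w_i)Q_i\bigr)&=\frac19\sum_{i,j}\Tr(P_iP_j)\Tr(Q_iQ_j)\,\tau_k(w_iw_j)\\
&\ge\frac19\Bigl(|I|-\frac{|I|^2}{2|I|}\Bigr)=\frac{d^2}2 .
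\end{align*}
This proves (b).
\end{proof}

\begin{theorem}\label{main}
Let $1<p<\infty$. There is a Hermitian map $T\colon S^p\to S^p$ such that
\begin{itemize}
\item[(i)] $T\otimes I_E$ is a contraction on $L^p(B(\ell^2);E)$ for every $E\in\LL$;
\item[(ii)] $T$ is not a linear combination of positive maps.
\end{itemize}
\end{theorem}

\begin{proof}
Let $d$ run over the large powers of $3$, with $k$ and $L$ depending on $d$ as above. Identify $\ell^2$ with $\bigoplus_d\C^{dk}$ in the domain and with $\bigoplus_d\C^d$ in the range. We write $A_d$ and $B_d$ for the diagonal blocks of $A\in S^p$ and $B\in S^{p'}$. The map $A_d\mapsto k^{1/p}A_d$ is an isometric order isomorphism from $S^p_{dk}$ onto $L^p(\M_d)$. Put $c_d=(36Ld^{3/4})^{-1}$ and
$$
T(A)=\bigoplus_dc_d\,T_d(k^{1/p}A_d).
$$
By Proposition \ref{gap} (a), the summands are uniformly bounded, so $T$ is bounded. The function $F(A,B)=\sum_dc_dF_d(k^{1/p}A_d,B_d)$ is a biconcave majorant of $T$, and
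$$
F(A,B)\le\frac12\sum_d\|A_d\|_p\|B_d\|_{p'}\le\frac12\|A\|_p\|B\|_{p'}.
$$
Theorem \ref{seq} and \eqref{two} give (i).

Let $A$ and $B$ be the units of the $d$-th blocks. By Proposition \ref{gap} (b),
$$
|T|_{\pr}(A,B)\ge\frac{c_dd}{2}\,\|A\|_p\|B\|_{p'}=\frac{d^{1/4}}{72L}\,\|A\|_p\|B\|_{p'}.
$$
This factor is unbounded in $d$, so (ii) follows from Theorem \ref{prod}.
\end{proof}

\begin{remark}
\

(a)\ By Theorem \ref{seq}, the adjoint of this map is lattice regular too. By Remark \ref{pisier}, $T$ is bounded on every mixed norm space $S^p[\ell^{r_1}(\cdots\ell^{r_j})]$.

\smallskip
(b)\ Only the elementary implication (i)$\Rightarrow$(ii) of Theorem \ref{prod} is used above. In particular Theorem \ref{main} does not depend on \eqref{hiai}.
\end{remark}

\section{Separable measurements and local protocols}

In this section we translate Proposition \ref{gap} into a statement on state discrimination. A measurement on $\C^D\otimes\C^{D'}$ is a finite family of positive matrices $E_j$ with $\sum_jE_j=1$. It is separable if each $E_j$ is a sum of tensor products of positive matrices. It is LOCC if two parties, holding one tensor factor each, can perform it by finitely many rounds of local operations and classical messages. For a self-adjoint $\Delta$, the norms $\|\Delta\|_{\SEP}$ and $\|\Delta\|_{\LOCC}$ are the suprema of $\sum_j|\Tr(\Delta E_j)|$ over these two classes \cite{MWW}. For two equally likely states $\rho_+$ and $\rho_-$, the best probability of a correct guess is $\frac12+\frac14\|\rho_+-\rho_-\|$, computed in the relevant norm.

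Suppose that along some branch of a protocol the parties have applied the Kraus operators $K$ and $K'$. A further operation of the first party, with Kraus operators $V_j$ satisfying $\sum_jV_j^*V_j=1$, replaces the pair $(K^*K,K'^*K')$ by the pairs $(K^*V_j^*V_jK,K'^*K')$. This is a succession of steps of type (1). Operations of the second party give steps of type ($\infty$). Hence
\begin{equation}\label{loccseq}
\|\Delta\|_{\LOCC}\le\|\Delta\|_{\sq}:=\sup\sum_j|\Tr(\Delta(A_j\otimes B_j))|,
\end{equation}
where the supremum runs over the sequential decompositions of $(1,1)$.

\begin{theorem}\label{locc}
\
\begin{itemize}
\item[(a)] For every large power $d$ of $3$, there are separable states $\rho_+,\rho_-$ on $\C^{2d^7}\otimes\C^d$ such that
$$
\|\rho_+-\rho_-\|_{\SEP}\ge\frac19\qquad\text{and}\qquad\|\rho_+-\rho_-\|_{\LOCC}\le4C_0\,\frac{\sqrt{\log d}}{d^{1/4}} .
$$
\item[(b)] For every $\varepsilon>0$, there are separable states $\sigma_+,\sigma_-$ on a finite dimensional bipartite system such that
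$$
\|\sigma_+-\sigma_-\|_{\SEP}\ge2-\varepsilon\qquad\text{and}\qquad\|\sigma_+-\sigma_-\|_{\LOCC}\le\varepsilon .
$$
\end{itemize}
\end{theorem}

\begin{proof}
With the notation of Section \ref{constr}, let
$$
\rho_\pm=\frac1{|I|}\sum_{i\in I}\Bigl(P_i\otimes\frac{1\pm w_i}k\Bigr)\otimes Q_i .
$$
These are separable states, and
$$
\Tr\bigl((\rho_+-\rho_-)(A\otimes B)\bigr)=\frac2{9d^2}\Tr(T_d(A)B).
$$
By the proof of Proposition \ref{gap} (b), the separable measurement given by \eqref{povm} yields two outcome distributions at $\ell^1$-distance at least $1/9$. By \eqref{least} and Proposition \ref{gap} (a),
$$
\|\rho_+-\rho_-\|_{\sq}\le\frac2{9d^2}F_d(1,1)\le4Ld^{-1/4}.
$$
In view of \eqref{loccseq}, this proves (a).

For (b), take $\sigma_\pm=\rho_\pm^{\otimes m}$, each party holding its share of every copy. Applying \eqref{povm} to each copy is a separable measurement. On one copy, the Hellinger affinity of the two outcome distributions is at most $\gamma=(1-18^{-2})^{1/2}$. Affinity is multiplicative, so $\|\sigma_+-\sigma_-\|_{\SEP}\ge2-2\gamma^m$.

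Next, $\|\Delta\otimes\omega\|_{\sq}\le\|\Delta\|_{\sq}$ for any separable state $\omega$. Indeed, by convexity we may assume that $\omega=\omega_1\otimes\omega_2$. Partial evaluation against $\omega_1$ and $\omega_2$ defines two unital positive maps, and these take sequential decompositions of $(1,1)$ to sequential decompositions of $(1,1)$. Replacing $\rho_+$ by $\rho_-$ one copy at a time, we deduce that
$$
\|\sigma_+-\sigma_-\|_{\sq}\le4mLd^{-1/4}.
$$
It remains to choose first $m$ and then $d$ large enough.
\end{proof}

\begin{remark}
The upper bounds do not depend on the number of rounds, so they also hold for limits of LOCC measurements. The ratio of the two norms is at most of the order of the smaller local dimension \cite{LPW}. Part (a) shows that it can be a power of that dimension. We do not claim that the exponent $1/4$ is optimal, nor that the states in (b) are exactly orthogonal.
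\end{remark}

\section{The $\ell^1$-bounded norm of positive maps}

We finally turn to the question raised in \cite[Section 5]{LMZ}. We use the isometric duality between $L^p(\M;\ell^1)$ and $L^{p'}(\M;\ell^\infty)$ (see \cite{J} and \cite[Section 2]{JX}). It shows that $\|T\|_{\ell^1}=\sup_m\|T^*\otimes I_{\ell^\infty_m}\|$.

\begin{theorem}\label{sharp}
Let $1<p<\infty$. Every positive map $T\colon L^p(\M)\to L^p(\N)$ satisfies
$$
\|T\|_{\ell^1}\le2^{1-1/p}\,\|T\| .
$$
The constant is optimal, even for maps between matrix algebras. In particular, there are positive contractions which are not $\ell^1$-contractive.
\end{theorem}

\begin{proof}
Put $r=p'$, so that $2^{1-1/p}=2^{1/r}$. We work with $\Lambda=T^*\colon L^r(\N)\to L^r(\M)$.

Let $y=(y_j)\prec_{\ell^\infty_m}(h,k)$ with $\|h\|_r=\|k\|_r=1$, and let $g=(h^r+k^r)^{1/r}$. Then $\|g\|_r=2^{1/r}$. By operator monotonicity, $h\le g$ and $k\le g$. Hence $y_j=g^{1/2}z_jg^{1/2}$ for some contractions $z_j\in\N$.

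If $0\le z\le1$, then $0\le\Lambda(g^{1/2}zg^{1/2})\le\Lambda(g)$. So there is a positive linear map $\Psi\colon\N\to\M$, with $\Psi(1)$ the support of $\Lambda(g)$, such that
$$
\Lambda(g^{1/2}zg^{1/2})=\Lambda(g)^{1/2}\Psi(z)\Lambda(g)^{1/2},\qquad z\in\N .
$$
By the Russo--Dye theorem, $\Psi$ is a contraction. Thus $(\Lambda y_j)\prec_{\ell^\infty_m}(\Lambda g,\Lambda g)$, and the inequality follows.

We now prove optimality. Let $s_1,\dots,s_m\in M_n$ be as in Example \ref{oneway}. Let $(e_j)$ be the canonical basis of $\C^m$ and let $(\varphi_j)$ be the Fourier basis. Put $Z_j=e_j\varphi_j^*$ and $c=\frac12+2m^{-1/6}$. Define $\Lambda\colon M_2(M_n)\to M_m$ by
$$
\Lambda\begin{pmatrix}X_{11}&X_{12}\\X_{21}&X_{22}\end{pmatrix}=c\Tr(X_{11}+X_{22})\,1+\sum_{j=1}^m\bigl(\Tr(X_{12}s_j)Z_j+\Tr(X_{21}s_j)Z_j^*\bigr).
$$

We first check that $\Lambda$ is positive. Let $\xi,\eta\in\C^n$ be unit vectors and let $\alpha_j=\langle s_j\xi,\eta\rangle$. Then $|\alpha_j|\le1$. By \eqref{cliff}, the real and imaginary parts of $\alpha$ have $\ell^2$-norm at most one, so $\sum_j|\alpha_j|^2\le2$. The set $J=\{j:|\alpha_j|>m^{-1/6}\}$ thus has at most $2m^{1/3}$ elements. Let $P$ and $Q$ be the projections onto the spans of $(e_j)_{j\in J}$ and $(\varphi_j)_{j\in J}$. We have
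$$
\|P+Q\|\le1+\|PQ\|\le1+\frac{|J|}{\sqrt m}\le1+2m^{-1/6}.
$$
Hence, for any unit vector $\zeta\in\C^m$,
$$
\Bigl|\sum_j\alpha_j\langle Z_j\zeta,\zeta\rangle\Bigr|\le m^{-1/6}+\sum_{j\in J}|\langle\zeta,e_j\rangle|\,|\langle\zeta,\varphi_j\rangle|\le m^{-1/6}+\frac{\|P+Q\|}2\le c .
$$
Any positive matrix of rank one in $M_2(M_n)$ is associated with a vector $(a\xi,b\eta)$, with $\xi,\eta$ as above and $a,b\ge0$. Its image under $\Lambda$ is
$$
c(a^2+b^2)1+2ab\operatorname{Re}\sum_j\alpha_jZ_j\ \ge\ c(a-b)^2\,1\ \ge\ 0 .
$$
So $\Lambda$ is positive.

Next, $\|\Lambda(1)\|_\infty=2cn$ and $\|\Lambda^*(1)\|_\infty\le cm+\sum_j|\Tr Z_j|=cm+\sqrt m$. By positivity, these quantities bound the norms of $\Lambda$ on $S^\infty$ and on $S^1$. By interpolation, as $m\to\infty$,
$$
\|\Lambda\colon S^r_{2n}\to S^r_m\|\le(2cn)^{1-1/r}(cm+\sqrt m)^{1/r}=(1+o(1))\,2^{-1/r}n^{1-1/r}m^{1/r}.
$$

Finally let $y_j=\left(\begin{smallmatrix}0&s_j\\0&0\end{smallmatrix}\right)$. This sequence is dominated by the two diagonal corner projections, so its norm in $L^r(\ell^\infty_m)$ is at most $n^{1/r}$. We have $\Lambda(y_j)=nZ_j$. Moreover $(Z_j^*)\prec_{\ell^1_m}(1,1)$, with the weights $(\varphi_j\varphi_j^*,e_je_j^*)$. So $(Z_j^*)$ has norm at most $m^{1/p}$ in $L^p(\ell^1_m)$. Since $\sum_j\Tr(Z_jZ_j^*)=m$, the norm of $(Z_j)$ in $L^r(\ell^\infty_m)$ is at least $m^{1/r}$. Consequently
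$$
\|\Lambda\otimes I_{\ell^\infty_m}\|\ge n^{1-1/r}m^{1/r}\ge(1-o(1))\,2^{1/r}\|\Lambda\| .
$$
The positive maps $T=\Lambda^*\colon S^p_m\to S^p_{2n}$ show that the constant is optimal.
\end{proof}

\begin{remark}
By \cite{LMZ}, separating contractions, $2$-positive contractions and $2$-copositive contractions are $\ell^1$-contractive. So for large $m$, the positive contractions $T/\|T\|$ constructed above lie outside the closed convex hull of all finite products of such maps.
\end{remark}

\end{document}
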